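\documentstyle[prb,preprint,aps]{revtex}
\begin{document}
\draft
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{Equilibrium ring description of a voltage-biased\\
normal-superconductor-normal wire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider a single-channel NSN wire with two identical barriers of
reflection probability $R$. At any voltage and for any gap profile, its
pair amplitude and current are given exactly by the equilibrium Green
function of a ring of twice its length, threaded by a flux proportional
to the voltage. At high bias, the locally self-consistent problem is
proved to reduce to that of a ring made of two different
superconductors. Solutions with a nonzero gap exist at arbitrarily high
voltages, they may contain two condensates of opposite momenta, and
their onset oscillates with the voltage. The uniform gapless and
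Andreev transmission states found in earlier work are shown to be
dynamically unstable at zero temperature whenever $R>0$.
\end{abstract}

\pacs{PACS numbers: 74.40.+k, 74.50.+r, 74.90.+n}

\narrowtext

A superconducting wire fed by two normal leads is one of the simplest
systems in which a condensate and a nonequilibrium population of
quasiparticles must be determined together. The scattering theory of
Blonder, Tinkham, and Klapwijk\cite{btk} takes the gap as given. When
the current approaches the depairing value, the solutions $(u_n,v_n)$
of the Bogoliubov -- de Gennes equations and their occupations $f_n$
must instead satisfy
\beq
\Delta=g\sum_n u_nv_n^*(1-2f_n). \label{gap0}
\eeq
S\'anchez-Ca\~nizares and Sols\cite{ss95,ss97} solved this problem
numerically for a ballistic NSN structure, assuming a uniform gap
\beq
\Delta(x)=|\Delta|e^{2iqx} \label{unif}
\eeq
and adding probabilities for multiple scattering. They found a regime
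of Andreev transmission (AT), followed by a regime of gapless
superconductivity (GS) which they traced up to voltages of about
$5k_BT_c/e$. Locally self-consistent profiles were computed in
Refs.~\onlinecite{ml,ss97b}. For three-dimensional wires, Seja and
L\"ofwander\cite{seja} have solved the quasiclassical equations from
the clean to the dirty limit. They find a critical voltage, as do
studies of diffusive structures.\cite{keizer,snyman} Spatially
modulated states have been predicted for films coupled to biased leads
over their whole area.\cite{moor,kawa}

For a ballistic wire between two barriers, the self-consistent results
known to us are numerical and cover a limited range of voltages. The
difficulty is that the occupations seem to depend on the unknown gap,
and that no free energy governs the driven system. In this Letter, we
show that for identical barriers this dependence cancels exactly. We
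then map the wire onto a ring and prove that, at high bias, the full
nonlinear problem becomes an equilibrium one. Nothing is assumed about
the shape of $\Delta(x)$, and the regions near the interfaces are
included. Finally, we show that the uniform AT and GS states are
unstable.

We set $\hbar=v_F=k_B=e=1$ and $U=V/2$. The superconductor occupies
$|x|<L/2$, and the left and right leads have temperature $T$ and
chemical potentials $U$ and $-U$. Each barrier has reflection amplitude
$r$, with $|r|^2=R=Z^2/(1+Z^2)<1$. As in Ref.~\onlinecite{ss97b}, the
spectrum is linearized, $g$ vanishes in the leads, and Coulomb fields,
inelastic scattering, and the $2k_F$ oscillations of $\Delta$ are
neglected. Inside the wire, the wave function is
$\sum_je^{i\sigma_jk_Fx}\psi_j$, with $\sigma_1=-\sigma_2=1$, and the
two branches $\psi_j=(u_j,v_j)$ obey
\beq
(-i\sigma_j\tau_z\partial_x+\Delta\tau_++\Delta^*\tau_-)\psi_j=E\psi_j .
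\label{bdg}
\eeq
Electron-hole symmetry turns Eq.~(\ref{gap0}) into
\beq
\Delta=\frac{g}{2\pi}\int dE\sum_\alpha(1-2f_\alpha)\,
u_{1\alpha}v_{1\alpha}^*, \label{gap1}
\eeq
where $E$ takes both signs and $\alpha$ labels the four scattering
states of unit incident flux.

Our starting point is the following identity. {\it For every profile
$\Delta(x)$, length, voltage, and temperature,}
\beq
\sum_\alpha(1-2f_\alpha)\psi_{j\alpha}\psi_{j\alpha}^\dagger
=h_j(E)\sum_\alpha\psi_{j\alpha}\psi_{j\alpha}^\dagger , \label{occ}
\eeq
{\it where $h_1=w_1t_1+w_2t_2$, $h_2=w_1t_2+w_2t_1$, and}
\beq
t_j=\tanh\frac{E-\sigma_jU}{2T},\qquad
w_1=\frac1{1+R},\qquad w_2=\frac R{1+R}.
\eeq
Each branch thus keeps the two-step occupation that it has in the
normal state.

To prove this, collect in a vector $c=(c_1,c_2)$ the amplitudes that
leave the barriers into the wire. Here $c_1$ contains $u_1$ at the left
end and $v_1$ at the right end, and $c_2$ contains $v_2$ at the left
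and $u_2$ at the right. The two entries of $c_1$ are fed by electrons
from the left lead and by holes from the right lead, both of which have
$1-2f=t_1$. Likewise, $c_2$ is fed with $t_2$. Propagation through the
wire is unitary and preserves the branch, while reflection at a barrier
changes the branch. Hence $c=(1-R)^{1/2}c_{\rm in}+Wc$, where $W$
exchanges the branches and $WW^\dagger=R$. With
$t={\rm diag}(t_1,t_2)$, the weighted sum of $cc^\dagger$ over the
incident channels is
\beq
(1-R)(1-W^2)^{-1}\,(1+W)\,t\,(1+W^\dagger)\,(1-W^{\dagger2})^{-1}.
\eeq
The matrix $W^2$ preserves the branch, and the diagonal blocks of
$(1+W)t(1+W^\dagger)$ are the scalars $t_1+Rt_2$ and $t_2+Rt_1$. The
unweighted sum is obtained by setting $t_1=t_2=1$. Since $\psi_j(x)$ is
linear in $c_j$, Eq.~(\ref{occ}) follows.

This argument is fully phase coherent, but the incoherent scheme of
Ref.~\onlinecite{ss95} gives the same occupations. Let $A_j$ be the
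probability of Andreev reflection on branch $j$ in the absence of the
barrier. A quasiparticle that leaves the left interface on branch 1
comes from a lead electron, a lead hole, or branch 2 with probabilities
in the ratio $(1-R):R(1-R)A_2:R(1-A_2)$. (The sum over repeated
reflections is a common factor.) The balance condition is therefore
\beq
(1-R)(t_1-h_1)+R(1-R)A_2(t_2-h_1)+R(1-A_2)(h_2-h_1)=0 .
\eeq
Our $h_j$ satisfy it for any $A_2$, and the other three balance
conditions follow by symmetry.

We now construct the ring. The last sum in Eq.~(\ref{occ}) equals
$i(G-G^\dagger)$, where $G$ is the retarded Green function on branch
$j$. Going to the right on branch 1 and returning on branch 2 traces a
closed path of length $2L$, whose two halves we call arms. With no
incident wave, passing a barrier along this path multiplies $u$ by $r$
and $v$ by $1/r^*$. This is the matrix ${\rm diag}(R^{1/2},R^{-1/2})$
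times a phase, and the total phase of one turn, $2k_FL+2\arg r$, acts as
a Bloch phase. From here on we describe incoherent scattering by
averaging over it.\cite{ashida} The average replaces the ring by its
periodic repetition along an infinite line.

For complex energy $z$ with ${\rm Im}\,z>0$, let $u/v=-ia$ for the
solution that decays backwards along this line, and $v/u=-ib$ for the
one that decays forwards. Then, at coinciding points,
\beq
G_{12}=\frac{-a}{1+ab},\qquad G_{21}=\frac{-b}{1+ab},\qquad
i\,{\rm tr}\,G=\nu\equiv\frac{1-ab}{1+ab}.
\eeq
By Eq.~(\ref{bdg}), these amplitudes obey the usual Riccati
equations\cite{ricc}
\beq
\sigma_j\partial_xa_j=2iza_j+\Delta-\Delta^*a_j^2,\qquad
-\sigma_j\partial_xb_j=2izb_j+\Delta^*-\Delta b_j^2 . \label{ric0}
\eeq
The amplitude $a$ runs forwards, $b$ runs backwards, and each is
multiplied by $R$ on passing a junction. In particular, $ab$ is
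continuous there. We define
\beq
F_j=\frac{a_j}{1+a_jb_j}+\left(\frac{b_j}{1+a_jb_j}\right)^* .
\eeq
The exchange $a_1\leftrightarrow b_2^*$, $b_1\leftrightarrow a_2^*$
sends $z$ to $-z^*$, so that $F_1(-z^*)=F_2(z)$ and
$\nu_1(-z^*)=\nu_2(z)^*$. Closing the integral (\ref{gap1}) on the
poles of $t_1$ and $t_2$ then gives
$\Delta=2gT\sum_{n\ge0}\sum_jw_jF_j(U+i\omega_n)$, with
$\omega_n=(2n+1)\pi T$.

The real part of $z$ can be removed by a change of gauge. For a pair of
functions $D=(D_1,D_2)$ on the wire, write
\beq
JD=e^{2iUx}D_1+e^{-2iUx}D_2,\qquad
J^\dagger\Delta=(e^{-2iUx}\Delta,\;e^{2iUx}\Delta).
\eeq
After $a_j\to e^{2i\sigma_jUx}a_j$ and $b_j\to e^{-2i\sigma_jUx}b_j$,
Eq.~(\ref{ric0}) at $z=U+i\omega$ becomes
\beq
\sigma_j\partial_xa_j=-2\omega a_j+D_j-D_j^*a_j^2,\qquad
-\sigma_j\partial_xb_j=-2\omega b_j+D_j^*-D_jb_j^2, \label{ric}
\eeq
with $D=J^\dagger\Delta$, and the junction factor becomes
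\beq
Re^{i\varphi},\qquad \varphi=VL .
\eeq
These are the {\it equilibrium} equations of a ring with gap $D$, two
lossy junctions, and a flux of $\varphi/\pi$ superconducting flux
quanta. Let $F_j[D]$ and $\nu[D]$ denote their solutions at
$\omega=\omega_n$. Eliminating $g$ in favor of $T_c$ and removing the
cutoff, we find that {\it at any voltage the gap equation of the wire
is}
\beq
\Delta\ln\frac T{T_c}=2\pi T\sum_{n\ge0}\Big(\sum_jw_je^{2i\sigma_jUx}
F_j[J^\dagger\Delta]-\frac{\Delta}{\omega_n}\Big). \label{wire}
\eeq
For $R=0$ the voltage drops out of the equation for $e^{-2iUx}\Delta$.
This is the local form of the insensitivity to voltage noted in
Ref.~\onlinecite{ss95} for transparent contacts.

The current follows in the same way. Next to a barrier,
$\sum_\alpha|u_{j\alpha}|^2={\rm Re}\,\nu$ on both branches. With
$\kappa=w_1-w_2=(1-R)/(1+R)$, Eq.~(\ref{occ}) gives
$I=(\kappa/2\pi)\int dE\,(t_2-t_1)\,{\rm Re}\,\nu$. Closing the contour
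for $\nu-1$, we obtain
\beq
I=\kappa\Big(\frac V\pi+I_s[J^\dagger\Delta]\Big),\qquad
I_s[D]=4T\sum_{n\ge0}{\rm Im}\,\nu[D], \label{cur}
\eeq
with $\nu$ evaluated at the junction. The first term is the normal
current. {\it The excess current is $\kappa$ times the equilibrium
supercurrent of the ring.}

Equation (\ref{wire}) is not yet an equilibrium problem, because the
gaps on the two arms are tied together. To see how they come apart at
high bias, we separate the linear terms. To first order in $D$, $F$ at
the point $y$ of the unfolded line is the integral of
$e^{-2\omega|y-y'|}D(y')$, with a factor $Re^{\pm i\varphi}$ for every
junction between $y'$ and $y$. Therefore
\beq
2\pi T\sum_{n\ge0}\Big(F_j[D]-\frac{D_j}{\omega_n}\Big)
=-\Lambda(p)D_j+B_j(D),\qquad B(D)={\cal K}D+{\cal N}(D).
\eeq
The paths that cross no junction give
\beq
\Lambda(p)=2\pi T\sum_{n\ge0}\Big(\frac1{\omega_n}
-\frac{4\omega_n}{4\omega_n^2+p^2}\Big)
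={\rm Re}\,\psi\Big(\frac12+\frac{ip}{4\pi T}\Big)-\psi\Big(\frac12\Big),
\eeq
where $\psi$ is the digamma function and $p=-i\partial_x$ acts on
functions extended by zero outside the wire. The Hermitian operator
${\cal K}$ collects the other paths, and ${\cal N}$ is the nonlinear
remainder. With $w={\rm diag}(w_1,w_2)$, Eq.~(\ref{wire}) reads
\beq
{\cal A}\Delta=JwB(J^\dagger\Delta),\qquad
{\cal A}=\ln\frac T{T_c}+w_1\Lambda(p-2U)+w_2\Lambda(p+2U). \label{wire2}
\eeq

For $R>0$, the symbol of ${\cal A}$ has two wells, at $p\simeq\pm2U$.
Its values at $p=2\sigma_jU$ define two numbers $m_j$ through
\beq
w_jm_j=\ln(T/T_c)+(1-w_j)\Lambda(4U).
\eeq
For $V\gg T$, $\Lambda(4U)=\ln(2VT_c/\Delta_0T)+o(1)$, where $\Delta_0$
is the equilibrium gap at zero temperature. Hence
$m_j=\ln(T/T_j)+o(1)$, with
\beq
T_1=T_c\Big(\frac{\Delta_0}{2V}\Big)^{R},\qquad
T_2=T_c\Big(\frac{\Delta_0}{2V}\Big)^{1/R}. \label{T12}
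\eeq
The wells are due to the same logarithm that removes the paramagnetic
limit of a one-dimensional superconductor.\cite{fflo} We will compare
Eq.~(\ref{wire2}) with
\beq
(m_j+\Lambda)D_j=B_j(D),\qquad j=1,2, \label{ring}
\eeq
which is the equilibrium gap equation of a ring whose arms have critical
temperatures $T_1$ and $T_2$. For $m_2=\infty$ we set $D_2=0$ and keep
only the first equation, so that arm 2 is a normal metal.

Both problems are invariant under the mirror operation
$\Delta(x)\to\Delta^*(-x)$, $D_j(x)\to D_j^*(-x)$, as one sees by
exchanging $a$ and $b$. We call a function symmetric if it is invariant,
which fixes its global phase up to a sign. A symmetric solution of
Eq.~(\ref{ring}) is called nondegenerate if the equation linearized
about it has no nonzero symmetric solution.

We take $T$ as the unit of energy and consider a sequence of wires with
$V/T\to\infty$ and $TL$ fixed. We assume that $R$ tends to a limit in
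$(0,1]$, that $m_1$ and $\varphi$ (modulo $2\pi$) have finite limits,
and that $m_2$ tends to a finite limit or to $+\infty$. It follows that
$V/\Delta_0\to\infty$. A fixed $R<1$ gives $m_2\to\infty$, while $m_2$
stays finite if $(1-R)\ln(V/T)$ does. Norms and $o(1)$ refer to $L^2$.
Our main result has two parts.

{\it (A) Every bounded sequence of self-consistent solutions of the wire
has a subsequence of the form}
\beq
\Delta(x)=e^{2iUx}D_1(x)+e^{-2iUx}D_2(x)+o(1), \label{two}
\eeq
{\it where $D$ solves the equilibrium problem (\ref{ring}) with the
limiting parameters. Along it, $(I-\kappa V/\pi)/\kappa\to I_s[D]$.}

{\it (B) Conversely, let $D$ be a nondegenerate symmetric solution of
the limiting problem (\ref{ring}). For all sufficiently large $V$ in the
sequence, the wire has an exact solution of the form (\ref{two}). It is
the only symmetric solution within a fixed distance of $JD$.}

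The proof needs some properties of $\Lambda$, ${\cal K}$, and
${\cal N}$. Below, $C$ denotes constants independent of $U$, $R$,
$\varphi$, and $n$. Since $\Lambda(p)=\ln(1+|p|/T)+O(1)$, we have
\beq
|\Lambda(p\pm4U)-\Lambda(4U)|\le\Lambda(p)+C, \label{dom}
\eeq
and the left side tends to zero at fixed $p$. Away from the diagonal,
the kernels of $-\Lambda$ and ${\cal K}$ are built from
$k(s)=\pi T/\sinh(2\pi Ts)\le1/2s$, where $s$ is the path length. By
Hilbert's inequality, the kernel $1/(s+s')$ is bounded on
$L^2(0,\infty)$. Thus the part of $\Lambda$ that connects the wire to
its exterior is bounded. On the wire, $\Lambda$ is self-adjoint with
compact resolvent, and its domain consists of the functions $\chi$ for
which $\Lambda(p)\hat\chi(p)$ is square integrable. (See
Ref.~\onlinecite{chen} for the closely related logarithmic Laplacian.)
By the same inequality, ${\cal K}$ is bounded and depends continuously
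on $R$ and $\varphi$. It is compact on functions supported away from the
junctions. Such functions are dense, so
${\cal K}(e^{\pm4iUx}\chi)\to0$ for every fixed $\chi$.

To control ${\cal N}$, let $\|D\|$ be bounded and put $\rho=1-|a|^2$.
Along the ring, Eq.~(\ref{ric}) gives
\beq
\partial_y\rho=4\omega|a|^2-2\rho\,{\rm Re}(D^*a),\qquad
\partial_y|a|\le-2\omega|a|+|D| , \label{est}
\eeq
and $|a|$ does not increase at a junction. One turn is therefore a
M\"obius map of the closed unit disk into its interior, and there is a
unique periodic solution with $|a|\le1$. Integrating
$\partial_y\rho\ge4\omega-(4\omega+2|D|)\rho$ over a length $1/4\omega$
shows that $\rho\ge1/C$. The same holds for $b$, so $|1+ab|\ge1/C$. The
second relation in (\ref{est}) gives
\beq
\|a\|\le C/\omega,\qquad \max|a|\le C/\omega^{1/2}. \label{bnd}
\eeq
A variation of $a$ propagates with the factor
$\exp[-2\int(\omega+D^*a)dy]$, times the junction factors. Because
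$-2\,{\rm Re}(D^*a)\le\partial_y\ln\rho$, this is at most
$Ce^{-2\omega s}$ in modulus. Hence the first and second derivatives of
$a$ with respect to $D$ also obey (\ref{bnd}).

The nonlinear part of $a$ is the source $-D^*a^2$ propagated with
$e^{-2\omega s}$, and the remaining nonlinear terms of $F$ are of third
order in $a$ and $b$. So the nonlinear part of $F$ and its first two
derivatives have norms at most $C/\omega^2$. This is summable over $n$.
Thus ${\cal N}$ has two derivatives that are uniformly bounded on
bounded sets.

Suppose now that $D^{(k)}\to D$ weakly. The functions
$\partial_ya^{(k)}$ are bounded in $L^2$ on each arm, so subsequences of
$a^{(k)}$ converge uniformly. Any limit solves Eq.~(\ref{ric}) for $D$
and is unique. The same argument applies to $b$ and to the first
variations. By the summable bound, ${\cal N}(D^{(k)})\to{\cal N}(D)$ in
norm, and ${\cal N}'(D^{(k)})\chi^{(k)}\to{\cal N}'(D)\chi$ in norm when
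$\chi^{(k)}\to\chi$ weakly. Since
$J^\dagger JD=D+(e^{-4iUx}D_2,e^{4iUx}D_1)$, we conclude that
\beq
B(J^\dagger\Delta)\to B(D),\qquad
B'(J^\dagger\Delta)J^\dagger\xi\to B'(D)\chi \label{Bconv}
\eeq
whenever $\Delta=JD+o(1)$ and $\xi=J\chi+o(1)$.

The rest of the proof has three steps.

(i) For $\sigma_jp\ge0$ we have
$\Lambda(p+2\sigma_jU)\ge\Lambda(4U)-C$, and hence
\beq
{\cal A}(p)\ge w_j[m_j+\Lambda(p-2\sigma_jU)]-C .
\eeq
Let $\|\xi\|$ and $\langle\xi,{\cal A}\xi\rangle$ be bounded. The
Fourier weight of $\xi$ outside the two windows $|p\mp2U|<P$ is then at
most $C/\ln P$ for large $P$. If $m_2\to\infty$, the weight at $p<0$
tends to zero. Choose a subsequence along which $J^\dagger\xi$ converges
weakly, to $\chi$ say. The supports are bounded, so the Fourier
transforms converge uniformly in each window. Thus
$\|\xi\|\to\|\chi\|$. Since also $\|J\chi\|\to\|\chi\|$, it follows that
$\xi=J\chi+o(1)$, with $\chi_2=0$ if $m_2\to\infty$.

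(ii) Let ${\cal A}_\infty=w(m+\Lambda)$ act on pairs, and fix $\lambda$
so that ${\cal A}+\lambda\ge1$ and ${\cal A}_\infty+\lambda\ge1$. If
$m_2=\infty$, the inverse of ${\cal A}_\infty+\lambda$ is taken to
vanish on arm 2. Let $\phi$ be in the domain of $\Lambda$, with
$\phi_2=0$ in that case. Equation (\ref{dom}) and dominated convergence
give ${\cal A}J\phi-J{\cal A}_\infty\phi\to0$. Now apply (i) to
$\xi=({\cal A}+\lambda)^{-1}J\chi$, and identify its limit by taking the
scalar product of $({\cal A}+\lambda)\xi=J\chi$ with $J\phi$. The result
is
\beq
({\cal A}+\lambda)^{-1}J\chi=J({\cal A}_\infty+\lambda)^{-1}\chi+o(1).
\label{res}
\eeq

(iii) The solutions of the wire and of the ring are the fixed points of
\beq
{\cal T}(\Delta)=({\cal A}+\lambda)^{-1}
[\lambda\Delta+JwB(J^\dagger\Delta)],\qquad
{\cal T}_\infty(D)=({\cal A}_\infty+\lambda)^{-1}[\lambda D+wB(D)].
\eeq
Under the conditions of (\ref{Bconv}), Eq.~(\ref{res}) gives
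\beq
{\cal T}(\Delta)=J{\cal T}_\infty(D)+o(1),\qquad
{\cal T}'(\Delta)\xi=J{\cal T}'_\infty(D)\chi+o(1). \label{Tconv}
\eeq
A bounded sequence of fixed points satisfies the hypothesis of (i). It
therefore has a subsequence of the form (\ref{two}), and
Eq.~(\ref{Tconv}) gives $D={\cal T}_\infty(D)$. Each term of $I_s$
converges because $a$ and $b$ converge uniformly. By (\ref{est}), $|a|$
and $|b|$ at a junction are bounded by Laplace transforms of
$|D_1|+|D_2|+o(1)$, so Hilbert's inequality makes the tails of the sum
uniformly small. This proves (A).

For (B) we work in the real space of symmetric functions. Suppose that
$\|\xi\|=1$ and $\xi-{\cal T}'(JD)\xi\to0$ along a subsequence. Applying
(i) to ${\cal T}'(JD)\xi$, we may assume $\xi=J\chi+o(1)$ with
$\|\chi\|=1$. Then $\chi={\cal T}'_\infty(D)\chi$ by (\ref{Tconv}),
which contradicts nondegeneracy. As ${\cal T}'$ is compact,
$1-{\cal T}'(JD)$ has a uniformly bounded inverse. Moreover,
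${\cal T}(JD)-JD\to0$ and ${\cal T}''$ is uniformly bounded. Hence
\beq
\Delta\mapsto\Delta-[1-{\cal T}'(JD)]^{-1}[\Delta-{\cal T}(\Delta)]
\eeq
is a contraction of a ball of fixed radius around $JD$, and its fixed
point lies at distance $o(1)$ from $JD$. This proves (B).

We must still show that the ring has nonzero solutions to which (B)
applies. Let $\epsilon(\varphi)$ be the lowest eigenvalue of
${\cal H}=m+\Lambda-{\cal K}$. It has period $\pi$, since
$\varphi\to\varphi+\pi$ is undone by $D_2\to-D_2$. {\it If $\varphi=0$
and $\epsilon(0)<0$, the ring has a nondegenerate symmetric solution
that is positive on each superconducting arm.}

For real $D\ge0$ and $\varphi=0$, both $a$ and $b$ lie in $[0,1)$.
Linearizing Eq.~(\ref{ric}), the response of $F(y)$ to a real (upper
sign) or imaginary (lower sign) variation of $D(y')$, with $y'<y$, is
\beq
K^\pm(y,y')=\frac{[1\mp b(y)^2][1\mp a(y')^2]}{[1+a(y)b(y)]^2}\,
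R^{\,l}\exp\Big[-2\int_{y'}^y(\omega+Da)\Big], \label{Kpm}
\eeq
where $l$ counts the junctions crossed. For $y'>y$, $a$ and $b$ are
exchanged. These kernels are positive, and they are symmetric because
$\partial_y\ln(1+ab)=D(b-a)$.

Keep for the moment $N$ Matsubara frequencies, and write the gap
equation as
\beq
D_j=\frac{2\pi T\sum_{n<N}F_j[D]}{m_j+2\pi T\sum_{n<N}\omega_n^{-1}} .
\eeq
For large $N$ the right side is increasing in $D$, because $K^+>0$. It
maps a large constant $M$, independent of $N$, below itself, since
$F\le M/(\omega^2+M^2)^{1/2}$. As $\epsilon(0)<0$, its linearization at
zero has a positive continuous eigenfunction with eigenvalue above one,
and a small multiple of this function is mapped above itself. Iteration
from $M$ thus gives an even solution $0<D^{(N)}\le M$.

The equation bounds $\langle D^{(N)},\Lambda_ND^{(N)}\rangle$, where
$\Lambda_N$ is the truncated $\Lambda$. As in (i), a subsequence
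converges in norm, and the limit $D\ge0$ solves Eq.~(\ref{ring}). If $D$
were zero, the same compactness would make $D^{(N)}/\|D^{(N)}\|$
converge to a nonnegative null vector of ${\cal H}$. This is impossible.
The off-diagonal kernel of ${\cal H}$ is negative, so by the
Perron-Frobenius theorem its ground state is positive, and a null vector
would have to be orthogonal to it.

Let ${\cal H}^\pm$ be the linearizations about $D$ in the real and
imaginary directions. They also have negative off-diagonal kernels.
Gauge invariance gives ${\cal H}^-D=0$. Being nonnegative, $D$ is the
ground state of ${\cal H}^-$, so it is positive and spans the null
space. A symmetric imaginary variation is odd in $x$, and cannot be a
multiple of $D$. Finally, $K^+<K^-$ by Eq.~(\ref{Kpm}), so that
\beq
\langle\chi,{\cal H}^+\chi\rangle\ge
\langle|\chi|,{\cal H}^+|\chi|\rangle>
\langle|\chi|,{\cal H}^-|\chi|\rangle\ge0
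\eeq
for every real $\chi\ne0$. Hence $D$ is nondegenerate.

The eigenvalue is easily bounded. The linear kernel at frequency
$\omega$ has norm at most $1/\omega$, so $\Lambda-{\cal K}\ge0$. The
trial function $\cos(\pi x/L)$ on arm 1, together with
$\Lambda(p)\le7\zeta(3)(p/4\pi T)^2$, gives an upper bound. Since
$m_2\ge m_1$ in the limit,
\beq
m_1\le\epsilon(0)\le m_1+\frac{7\zeta(3)}{(4TL)^2}. \label{eps}
\eeq
A nondegenerate solution persists under small changes of $\varphi$ and
$R$, by the implicit function theorem. Combining this with (B), we
arrive at the following conclusion. {\it Fix $0<R<1$, $T/T_1$, and
$TL$, with $\ln(T_1/T)>7\zeta(3)/(4TL)^2$. There is a $\varphi_0>0$ such
that the wire has a locally self-consistent superconducting solution at
every sufficiently large $V$ for which $VL$ is within $\varphi_0$ of a
multiple of $\pi$.} For small enough $R$ the restriction on $VL$ can be
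dropped, because the ring solution is also nondegenerate at $R=0$, where
$\varphi$ plays no role.

The amplitude of the gap scales with $T_1$, and the required length with
$1/T_1$. No barrier therefore imposes a critical voltage on a long wire.
By Eq.~(\ref{eps}), the scale $T_1$ cannot be improved for solutions
that grow continuously out of the normal state. When $m_2$ is finite,
both terms of Eq.~(\ref{two}) are present. The wire then holds two
condensates of opposite momenta, coupled at the barriers, and
$|\Delta|^2$ is modulated with period $\pi/V$.

The flux has a further consequence. Replacing an eigenfunction by its
modulus shows that $\epsilon(\varphi)\ge\epsilon(0)$. Equality requires
paths that differ by one turn to have the same phase, that is,
$e^{2i\varphi}=1$. The proof of (A), with ${\cal N}$ omitted, shows that
the linearized wire equation has solutions at high bias only where an
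eigenvalue of ${\cal H}$ approaches zero. Thus {\it the onset of
superconductivity undergoes Little-Parks oscillations\cite{lp} as a
function of voltage}, with period
\beq
\delta V=\frac{\pi\hbar v_F}{eL}
\eeq
in ordinary units. For example, when $R\to1$ and $m_1=m_2$, the
eigenfunctions are plane waves around the ring, and
$\epsilon=m_1+\min_l\Lambda(V-\pi l/L)$ with $l$ an integer. These are
oscillations of the pairing threshold itself, distinct from the
quasiparticle resonances in $dI/dV$ found in Ref.~\onlinecite{ss97b}.

The appearance of a second condensate calls into question the uniform
solutions (\ref{unif}), of which GS was regarded as a stable
regime.\cite{ss97} Here Eq.~(\ref{occ}) gives a result that needs no
high-bias limit. {\it In an infinitely long wire at $T=0$ with $R>0$,
every uniform solution in the AT or GS regime has an exponentially
growing mode.} The mechanism is the Peierls instability,\cite{peierls}
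acting on the Fermi points of the injected quasiparticles.

On branch 1 the spectrum is $E=q\pm(k^2+|\Delta|^2)^{1/2}$. Both regimes
have $U>|\Delta|-q$. The step of height $2w_2$ that $h_1$ has at $E=-U$
then lies inside the lower band, at
$k=\pm k_*$ with $k_*^2=(U+q)^2-|\Delta|^2$. Consider perturbations
$\delta(x)e^{\Gamma t}$ of the gap, with
\beq
\delta=e^{2iqx}(\beta_1\cos2k_*x+i\beta_2\sin2k_*x)
\eeq
and $\beta_1,\beta_2$ real. Translation and mirror symmetry make this
family closed under linear response. The eigenfunctions can be chosen
with $v=u^*$, which makes the matrix elements $\delta_{nn'}$ of
$\delta\tau_++\delta^*\tau_-$ real and symmetric. The perturbation
changes the density matrix by
$\delta_{nn'}(f_n-f_{n'})/(E_n-E_{n'}-i\Gamma)$. Inserting this in
Eq.~(\ref{gap0}), a self-consistent mode is a null vector of the real
quadratic form
\beq
Q_\Gamma(\beta)=\frac1g\int|\delta|^2dx-\frac12\sum_{nn'}\delta_{nn'}^2\,
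\frac{[h_1(E_n)-h_1(E_{n'})](E_n-E_{n'})}{(E_n-E_{n'})^2+\Gamma^2},
\eeq
taken per unit length and with the usual energy cutoff.

This form is positive for large $\Gamma$. Every term of the sum is
nonnegative, because $h_1$ is nondecreasing. For $\beta_2=0$, the matrix
element between the plane waves $k_*$ and $-k_*$ of the lower band has
modulus $|\beta_1|/2$. The nearby pairs of states lie on opposite sides
of the step, and they contribute a positive multiple of
$w_2\int|E|\,dE/(E^2+\Gamma^2)$. Hence $Q_\Gamma\to-\infty$ as
$\Gamma\to0$. Its lowest eigenvalue is continuous and must vanish at
some $\Gamma>0$, as claimed. The argument holds for any $q$ and
$|\Delta|>0$, so it does not depend on how current conservation is
imposed.

Some remarks on temperature and on the scope of these results are in
order. We expect, but have not proved, that the instability is confined
at high bias to temperatures below about $T_2$. For $Z=0.5$, 1, and 2 at
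$V=5\Delta_0$, Eq.~(\ref{T12}) gives $T_1/T_c\simeq0.63$, $0.32$, and
$0.16$, and $T_2/T_c\simeq10^{-5}$, $10^{-2}$, and $0.06$. The uniform
description should thus remain useful for weak barriers, and fail at
accessible temperatures for strong ones. Equations (\ref{occ}),
(\ref{wire}), and (\ref{cur}) hold at all voltages, while (A) and (B)
are asymptotic and come with no rate of convergence. We have not
determined the dynamical stability of the solutions (\ref{two}). The
cancellation in Eq.~(\ref{occ}) relies on equal barriers, and the
logarithmic wells on a single channel, so there is no conflict with the
critical voltages of Refs.~\onlinecite{seja,keizer,snyman}. All our
statements are made within mean-field theory, for voltages well below
the pairing cutoff.

In conclusion, the quasiparticle occupations in a symmetric ballistic
NSN wire are independent of the gap, and this allows the driven wire to
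be described by an equilibrium ring in a flux. At high bias the two
self-consistent problems become equivalent, with the arms of the ring
acting as two different superconductors. The survival of
superconductivity, previously followed numerically to a few times
$k_BT_c/e$, is thereby established at arbitrarily high voltages with
local self-consistency, and its onset is found to oscillate with the
voltage. At zero temperature, any barrier makes the uniform gapless
state of a long wire unstable.

\end{document}
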